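\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\OP}{\mathrm{O}_{\mathbb{P}}}
\newcommand{\oP}{\mathrm{o}_{\mathbb{P}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vare}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bU}{\boldsymbol{U}}
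\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bvare}{\boldsymbol{\varepsilon}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bcM}{\boldsymbol{\mathcal{M}}}
\newcommand{\bcW}{\boldsymbol{\mathcal{W}}}
\newcommand{\bcY}{\boldsymbol{\mathcal{Y}}}
\newcommand{\halpha}{\widehat{\alpha}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hnu}{\widehat{\nu}}
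\newcommand{\hvarrho}{\widehat{\varrho}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hbmu}{\widehat{\boldsymbol{\mu}}}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\stoch}{\stackrel{\mathbb{P}}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal{L}}{\longrightarrow}}
\newcommand{\distre}{\stackrel{\mathcal{L}}{=}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\theoremstyle{change}\theorembodyfont{\em}
\newtheorem{Thm}{Theorem.}[section]
\newtheorem{Lem}[Thm]{Lemma.}
\newtheorem{Cor}[Thm]{Corollary.}
\newtheorem{Def}[Thm]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Thm]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large CLS estimators for unstable INAR($p$) models\\[2mm]
under minimal moment conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
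\end{center}

\begin{abstract}
We find the joint limit distribution of the conditional least squares estimators of the autoregressive parameters, of their sum and of the innovation mean for unstable INAR($p$) models. The order $p$ and the parameter vector are arbitrary, so periodic and overfitted models are included. If the thinning is random, the innovations only need to have a finite mean; the known result for $p=2$ requires eight moments. If the thinning is deterministic, a finite innovation variance is necessary and sufficient for the classical rates. The first result is derived from a limit theorem for critical Galton--Watson processes with immigration and any number of types.
\end{abstract}

\section{Introduction}\label{sec_intro}

Integer-valued autoregressive (INAR) models describe count data by replacing the multiplications in an autoregression with random thinnings. The first order model is due to McKenzie \cite{McK} and Al-Osh and Alzaid \cite{AloAlz}. We study the model of order $p$ of Du and Li \cite{DuLi}, allowing general counting sequences as in Latour \cite{Lat}. It is called unstable if its autoregressive parameters add up to one. Barczy, Isp\'any and Pap \cite{BIP11} showed that a rescaled primitive unstable INAR($p$) process with finite innovation variance converges to a squared Bessel process. Danka and Pap \cite{DanPap} proved a corresponding theorem for critical indecomposable multi-type branching processes with immigration.

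Less is known about estimation. In the stable case the conditional least squares (CLS) estimator is asymptotically normal \cite{DuLi,Lat}. Unstable models of order one were treated by Wei and Winnicki \cite{WeiWin}, as critical branching processes with immigration, and by Isp\'any, Pap and van Zuijlen \cite{IPZ}. The work closest to ours is that of Barczy, Isp\'any and Pap \cite{BIP14}, who found the limit laws of the CLS estimators for unstable INAR(2) models. Their main theorem, in which both autoregressive parameters are positive, assumes that the innovations have a finite eighth moment. For the parameters $(1,0)$ and $(0,1)$ they assume four and two moments, respectively. They name general unstable INAR($p$) models and critical multi-type branching processes as the problems to which their work leads.

Later results remain two-dimensional. Isp\'any, K\"ormendi and Pap \cite{IKP} handled doubly symmetric two-type processes. K\"ormendi and Pap \cite{KorPap} handled positively regular two-type processes with known immigration mean, under eighth moments of the offspring and immigration laws, and suspected that fewer moments would do. Recently Lu and Isp\'any \cite{LuIsp} constructed a consistent weighted estimator of the innovation mean and a unit root test for INAR(2) models, again under the eighth moment condition. We know of no limit theorem for the CLS estimators in unstable models of order $p\geq3$, or in critical processes with more than two types.

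Here we solve the problem for all unstable INAR($p$) models, under moment conditions on the innovations that cannot be weakened. In particular, the main theorem of \cite{BIP14} holds as soon as the mean of the innovations is finite. We also treat nondegenerate critical branching processes with any number of types, assuming finite offspring variances and a finite immigration mean. These are the conditions of the classical gamma limit theorem for one type, see Seneta \cite{Sen}.

From \cite{BIP14} we take the separation of an unstable and a stable component, and the use of a limit theorem of Isp\'any and Pap \cite{IspPap}. High moments are avoided by splitting the martingale differences into a branching part $N_k$ and a centered innovation. The branching part is square integrable whenever the innovation mean is finite, and after a localization $N_k^2/n$ is uniformly integrable. The innovations enter only through laws of large numbers. Arbitrary orders are reached by writing the stable component as a linear process. As in the classical theory of sample autocovariances \cite{BroDav}, this reduces its analysis to sums of the products $N_kN_{k-h}$.

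We write $\ZZ_+$, $\NN$ and $\RR_+$ for the non-negative integers, the positive integers and the non-negative reals. Further, $\be_i$ is the $i$th unit vector, $\bone$ is a vector of ones, $\|\cdot\|$ is the Euclidean (Frobenius) norm, and positive parts of vectors are taken coordinatewise. Limits are for $n\to\infty$ unless stated otherwise.

\begin{Def}
An \textup{INAR($p$)} process is a $\ZZ_+$-valued sequence $(X_k)_{k\geq1-p}$ with
\begin{equation}\label{INAR}
 X_k=\sum_{i=1}^p\sum_{j=1}^{X_{k-i}}\xi_{k,i,j}+\vare_k,\qquad k\in\NN,
\end{equation}
where the initial vector $(X_0,\dots,X_{1-p})$ and all the $\ZZ_+$-valued variables $\xi_{k,i,j}$, $\vare_k$ are independent. The innovations $\vare_k$ have a common law with mean $\mu$. For each $i$, the counting variables $\xi_{k,i,j}$ have a common law with mean $\alpha_i$ and finite variance $v_i$.
\end{Def}

The usual binomial thinning corresponds to Bernoulli counting variables. We always assume that the stability parameter $\varrho:=\alpha_1+\dots+\alpha_p$ equals $1$, and we do not require $\alpha_p>0$. Put
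\[
 d:=\gcd\{i:\alpha_i>0\},\qquad \lambda:=\sum_{i=1}^p i\alpha_i,\qquad v:=\sum_{i=1}^p v_i .
\]
There are two cases. If $v>0$, the thinning is random; for binomial thinning this means that at least two of the $\alpha_i$ are positive. If $v=0$, then $\alpha_d=1$ and $X_k=X_{k-d}+\vare_k$. The three cases of \cite{BIP14} are $(v>0,\,d=1)$, $(v=0,\,d=1)$ and $(v=0,\,d=2)$, with $p=2$.

The results are stated in Section \ref{sec_main}, and the normal equations are set up in Section \ref{sec_CLS}. Section \ref{sec_proof} deduces the results from two theorems on the coefficients of these equations. The first is proved in Sections \ref{sec_blocks} and \ref{sec_fclt}, the second in Section \ref{sec_walk}. Section \ref{sec_UI} contains the estimates used in these proofs and can be read before them. The appendices contain a lemma on non-negative matrices and two limit theorems from the literature.

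\section{Main results}\label{sec_main}

A CLS estimator $(\halpha_n,\hmu_n)$ of $\alpha=(\alpha_1,\dots,\alpha_p)^\top$ and $\mu$ is a measurable minimizer of
\[
 \sum_{k=1}^n\Bigl(X_k-\sum_{i=1}^p\alpha_i'X_{k-i}-\mu'\Bigr)^2,\qquad(\alpha',\mu')\in\RR^p\times\RR,
\]
and $\hvarrho_n:=\bone^\top\halpha_n$. Congruences are modulo $d$. The letter $r$ denotes a residue class modulo $d$, and $\sum_r$ runs over all $d$ classes.

With $V_k:=X_k-X_{k-d}$ we have a seasonal version of the canonical form of Sims, Stock and Watson \cite{SSW}:
\begin{equation}\label{canonical}
 \sum_{i=1}^p\alpha_iX_{k-i}=\sum_{i=1}^d\pi_iX_{k-i}-\sum_{j=1}^{p-d}\beta_jV_{k-j},
 \qquad \pi_i:=\sum_{l\equiv i}\alpha_l,\quad \beta_j:=\sum_{l\equiv j,\ l>j}\alpha_l .
\end{equation}
The map $\alpha\mapsto(\pi,\beta)$ is a linear bijection of $\RR^p$. Its inverse is
\begin{equation}\label{inverse}
 \alpha=\begin{bmatrix}\pi\\0\end{bmatrix}-K^\top\beta,
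\end{equation}
where $K\in\RR^{(p-d)\times p}$ has rows $(\be_j-\be_{j+d})^\top$. Let $(\hpi_n,\hbeta_n)$ be the image of $\halpha_n$. The true values satisfy $\pi=\be_d$, $\beta_j=0$ unless $j\equiv0$, and
\[
 1-\sum_{i=1}^p\alpha_iz^i=(1-z^d)\Bigl(1+\sum_{j=1}^{p-d}\beta_jz^j\Bigr).
\]
The last factor has no zero with $|z|\leq1$, see Section \ref{sec_CLS}. Write its reciprocal as $\sum_{l\geq0}c_lz^l$, put $c_l:=0$ for $l<0$, and let
\[
 \Gamma:=\Bigl(\sum_{h=1}^\infty c_{h-i}c_{h-j}\Bigr)_{i,j=1}^{p-d}.
\]
This matrix is positive definite because $c_0=1$. If $p=d$, statements about $\beta$ are void.

Let $\cW^{(r)}$ be $d$ independent standard Wiener processes, and let $\zeta$ be a standard normal vector in $\RR^{p-d}$ independent of them. Let $\cX^{(r)}$ be the unique strong solution of
\begin{equation}\label{CIR}
 \dd\cX^{(r)}_t=\frac1\lambda\Bigl(\mu\,\dd t+\sqrt{dv\,(\cX^{(r)}_t)^+}\,\dd\cW^{(r)}_t\Bigr),\qquad\cX^{(r)}_0=0,
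\end{equation}
and put
\begin{gather*}
 \cM^{(r)}_t:=\frac{\lambda\cX^{(r)}_t-\mu t}{d},\qquad
 \cX_t:=\frac1d\sum_r\cX^{(r)}_t,\qquad \cM_t:=\sum_r\cM^{(r)}_t=\lambda\cX_t-\mu t,\\
 \cI:=\int_0^1\cX_t\,\dd t,\qquad
 \cR_h:=\frac1d\sum_r\int_0^1\cX^{(r)}_t\cX^{(r-h)}_t\,\dd t,\quad h\in\ZZ .
\end{gather*}

\begin{Thm}\label{main}
Let $(X_k)$ be an unstable \textup{INAR($p$)} process with $v>0$ and $0<\mu<\infty$. Then the CLS estimator is unique with probability tending to one, and, jointly,
\begin{gather}
 \begin{bmatrix}n(\hpi_n-\be_d)\\ \hmu_n-\mu\end{bmatrix}
 \distr
 \begin{bmatrix}(\cR_{i-j})_{i,j=1}^d&\cI\bone\\ \cI\bone^\top&1\end{bmatrix}^{-1}
 \begin{bmatrix}\bigl(\sum_r\int_0^1\cX^{(r-i)}_t\,\dd\cM^{(r)}_t\bigr)_{i=1}^d\\ \cM_1\end{bmatrix},\label{lim_pi}\\
 n^{1/2}(\hbeta_n-\beta)\distr\zeta^*:=\frac1{\cI}\diag\bigl(\cR_1^{1/2},\dots,\cR_{p-d}^{1/2}\bigr)\Gamma^{-1/2}\zeta,
 \qquad n^{1/2}(\halpha_n-\alpha)\distr-K^\top\zeta^*.\label{lim_beta}
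\end{gather}
In particular, for every $p$ and $d$,
\begin{equation}\label{lim_rho}
 \begin{bmatrix}n(\hvarrho_n-1)\\ \hmu_n-\mu\end{bmatrix}
 \distr\frac1{\int_0^1\cX_t^2\,\dd t-\cI^2}
 \begin{bmatrix}\int_0^1\cX_t\,\dd\cM_t-\cM_1\cI\\[1mm]
 \cM_1\int_0^1\cX_t^2\,\dd t-\cI\int_0^1\cX_t\,\dd\cM_t\end{bmatrix}.
\end{equation}
\end{Thm}

\begin{Rem}
Take binomial thinning and $p=2$, with parameters $(1-b,b)$, $0<b<1$. Then $d=1$, $\lambda=1+b$, $v=2b(1-b)$ and $\Gamma=(1-b^2)^{-1}$. Given $\cX$, the variable $\cR_1^{1/2}\zeta$ has the law of $\int_0^1\cX_t\,\dd\widetilde\cW_t$ for an independent Wiener process $\widetilde\cW$. So we recover \cite[Theorem 2.1]{BIP14}, with $\EE(\vare_1)<\infty$ in place of $\EE(\vare_1^8)<\infty$. This assumption cannot be dropped, since $\mu$ is one of the parameters being estimated.
\proofend
\end{Rem}

\begin{Rem}
The martingale $\cM$ has quadratic variation $v\int_0^t\cX_s\,\dd s$. Hence $\cS:=4\lambda^2\cX/v$ is a squared Bessel process of dimension $4\lambda\mu/v$, and \eqref{lim_rho} gives
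\[
 \frac n\lambda(\hvarrho_n-1)\distr
 \frac{\int_0^1\cS_t\,\dd\cS_t-\cS_1\int_0^1\cS_t\,\dd t}{\int_0^1\cS_t^2\,\dd t-(\int_0^1\cS_t\,\dd t)^2}.
\]
Thus the one-parameter family of laws used for unit root testing in \cite{LuIsp} when $p=2$ serves for all orders and periods. The limit does not change if the model is overfitted.
\proofend
\end{Rem}

We turn to deterministic thinning. Put $\sigma^2:=\var(\vare_1)$ and
\[
 \cW:=d^{-1/2}\sum_r\cW^{(r)},\qquad \Delta^{(r)}:=\bigl(\cW^{(r-i)}-\cW^{(r)}\bigr)_{i=1}^{d-1}.
\]
We omit the case $\sigma^2=0$, in which the recursion is not random.

\begin{Thm}\label{walk}
Let $(X_k)$ be an unstable \textup{INAR($p$)} process with $v=0$ and $0<\sigma^2<\infty$. Then the CLS estimator is unique with probability tending to one, and, jointly,
\begin{gather*}
 n^{3/2}(\hvarrho_n-1)\distr\frac{6d\sigma}\mu\int_0^1(2t-1)\,\dd\cW_t\distre\cN\Bigl(0,\frac{12d^2\sigma^2}{\mu^2}\Bigr),\\
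 n(\hpi_{n,i})_{i=1}^{d-1}\distr
 d\Bigl(\sum_r\int_0^1\Delta^{(r)}_t(\Delta^{(r)}_t)^\top\dd t\Bigr)^{-1}\sum_r\int_0^1\Delta^{(r)}_t\,\dd\cW^{(r)}_t,\\
 n^{1/2}\hbeta_n\distr\zeta,\qquad n^{1/2}(\halpha_n-\alpha)\distr-K^\top\zeta,\\
 n^{1/2}(\hmu_n-\mu)\distr\sigma\int_0^1(4-6t)\,\dd\cW_t+\mu\bone^\top\zeta\distre\cN\bigl(0,4\sigma^2+(p-d)\mu^2\bigr).
\end{gather*}
\end{Thm}

For $p=2$ this gives the other two theorems of \cite{BIP14}, without the fourth moment assumed there when $d=1$. The process is now a seasonal random walk with drift, and the limits are of the kind familiar from real-valued unstable autoregressions, see Chan and Wei \cite{ChaWei} and \cite{SSW}. The variance condition is necessary.

\begin{Thm}\label{necessity}
Let $(X_k)$ be an unstable \textup{INAR($p$)} process with $v=0$ and $0<\mu<\infty$. If the sequences $n^{3/2}(\hvarrho_n-1)$, $n^{1/2}(\halpha_n-\alpha)$ and $n^{1/2}(\hmu_n-\mu)$ are tight, then $\EE(\vare_1^2)<\infty$.
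\end{Thm}

Our last result concerns a $p$-type Galton--Watson process with immigration,
\begin{equation}\label{GW}
 \bZ_k=\sum_{i=1}^p\sum_{j=1}^{Z_{k-1,i}}\bxi_{k,i,j}+\bvare_k,\qquad k\in\NN .
\end{equation}
Here $\bZ_0$, $\bxi_{k,i,j}$ and $\bvare_k$ are independent $\ZZ_+^p$-valued vectors, the $\bvare_k$ are identically distributed, and the law of $\bxi_{k,i,j}$ depends only on $i$. Let $A$ be the matrix with columns $\EE(\bxi_{1,i,1})$, let $\bmu:=\EE(\bvare_1)$, and put $\Theta(z):=\sum_iz_i\var(\bxi_{1,i,1})$. We assume
\begin{itemize}
\item[(A)] $\EE\|\bxi_{1,i,1}\|^2<\infty$ for all $i$, $\EE\|\bvare_1\|<\infty$, the spectral radius of $A$ is $1$, and $\sup_k\|A^k\|<\infty$.
\end{itemize}
The last condition is automatic if $A$ is irreducible. By Lemma \ref{matrix}, there are $q,d\in\NN$, non-negative matrices $P\in\RR^{p\times q}$, $L\in\RR^{q\times p}$ and a permutation matrix $C$ such that
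\begin{equation}\label{PLC}
 LP=I,\quad AP=PC,\quad LA=CL,\quad C^d=I,\quad\|A^k(I-PL)\|\leq c\,\theta^k,\quad k\in\ZZ_+,
\end{equation}
for some $c>0$ and $\theta\in(0,1)$. Fix such a choice. Let $K\in\RR^{(p-q)\times p}$ be any matrix whose kernel is the range of $P$, and put $\Psi_h:=KA^{h-1}$. Since $K=K(I-PL)$, the norms $\|\Psi_h\|$ decay geometrically. For INAR processes, $d$ and $K$ will be the same as above.

With independent $p$-dimensional standard Wiener processes $\bcW^{(r,i)}$, consider the system
\begin{equation}\label{system}
\begin{split}
 \dd\bcM^{(r)}_t&=d^{-1/2}\sum_{i=1}^q(\cY_{t,i}^+)^{1/2}\,\Theta(PC^{r-1}\be_i)^{1/2}\,\dd\bcW^{(r,i)}_t,\qquad\bcM^{(r)}_0=0,\\
 \bcY_t&=\sum_rC^{-r}L\bigl(\bcM^{(r)}_t+t\bmu/d\bigr).
\end{split}
\end{equation}
In Section \ref{sec_fclt} we show that it has a unique strong solution, and that the coordinates of $\bcY$ are non-negative and satisfy
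\begin{equation}\label{Yi}
 \dd\cY_{t,i}=a_i\,\dd t+s_i(\cY_{t,i}^+)^{1/2}\,\dd B_{t,i}
\end{equation}
with independent standard Wiener processes $B_{\cdot,i}$. The constants are
\[
 a_i:=\frac1d\sum_r\be_i^\top C^{-r}L\bmu,\qquad
 s_i^2:=\frac1d\sum_r\be_i^\top C^{-r}L\,\Theta(PC^{r-1}\be_i)L^\top C^r\be_i .
\]
Put $\bx^{(r)}_t:=\bigl[\begin{smallmatrix}C^r\bcY_t\\1\end{smallmatrix}\bigr]$ and $\Theta^{(r)}_t:=\Theta(PC^r\bcY_t)$. Given the solution of \eqref{system}, let $\cG_1,\cG_2,\dots$ be conditionally independent centered Gaussian $p\times p$ matrices, where the vector of the stacked columns of $\cG_h$ has conditional covariance $d^{-1}\sum_r\int_0^1\Theta^{(r-h)}_t\otimes\Theta^{(r)}_t\,\dd t$. Define
\begin{align*}
 \cA&:=\frac1d\sum_r\int_0^1\bx^{(r)}_t(\bx^{(r)}_t)^\top\dd t,&
 \cD&:=\sum_r\int_0^1\dd\bcM^{(r)}_t\,(\bx^{(r-1)}_t)^\top,\\
 \cB&:=\sum_{h=1}^\infty\Psi_h\Bigl(\frac1d\sum_r\int_0^1\Theta^{(r)}_t\,\dd t\Bigr)\Psi_h^\top,&
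 \cG&:=\sum_{h=1}^\infty\cG_h\Psi_h^\top .
\end{align*}
The last series converges almost surely, because the conditional law of $\cG_h$ is periodic in $h$. Let $(\hA_n,\hbmu_n)$ minimize $\sum_{k=1}^n\|\bZ_k-A'\bZ_{k-1}-\bmu'\|^2$.

\begin{Thm}\label{multi}
Assume \textup{(A)} and the following nondegeneracy conditions:
\begin{itemize}
\item[\textup{(N1)}] $a_i>0$ for all $i$, and $s_i=0$ for at most one $i$;
\item[\textup{(N2)}] $\sum_{h\geq1}\Psi_h\Theta(P\bone)\Psi_h^\top$ is positive definite (this is void if $q=p$).
\end{itemize}
Then $(\hA_n,\hbmu_n)$ is unique with probability tending to one, and, jointly,
\[
 \bigl[\,n(\hA_n-A)P,\ \ \hbmu_n-\bmu\,\bigr]\distr\cD\cA^{-1},\qquad
 n^{1/2}(\hA_n-A)\distr\cG\cB^{-1}K .
\]
\end{Thm}

\begin{Rem}
If $A$ is primitive, one can take $q=d=1$, with $P$ and $L^\top$ the right and left Perron vectors. Then (N1) means $\bmu\neq0$, and (N2) holds, for example, if one offspring covariance matrix is invertible. With probability tending to one, the spectral radius $\widehat r_n$ of $\hA_n$ is a simple eigenvalue, and its left eigenvector $\widehat L_n$, normalized by $\widehat L_nP=1$, tends to $L$ in probability. Hence
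\[
 n(\widehat r_n-1)=\widehat L_n\,n(\hA_n-A)P\distr L\cD\cA^{-1}\be_1 .
\]
If $\bmu$ is known, one deletes the constant regressor in the proof, and with it the last coordinate of $\bx^{(r)}_t$. For $p=2$ this gives the nondegenerate case of \cite[Theorem 3.1]{KorPap}, with two offspring moments and one immigration moment instead of eight of each. Some condition like (N2) is needed: it is shown there that the estimator can be inconsistent without it. Apart from Theorem \ref{walk}, we do not treat multi-type processes violating (A), (N1) or (N2).
\proofend
\end{Rem}

\section{CLS estimators}\label{sec_CLS}

None of the limit laws depends on the initial value. In proving convergence we may therefore condition on it and take it to be non-random. Let $\cF_k$ be generated by the offspring and immigration variables with first index at most $k$. For the process \eqref{GW} put
\[
 \bN_k:=\bZ_k-A\bZ_{k-1}-\bvare_k,\qquad \bM_k:=\bN_k+\bvare_k-\bmu,\qquad k\in\NN .
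\]
These are martingale differences, and $\EE(\bN_k\bN_k^\top\,|\,\cF_{k-1})=\Theta(\bZ_{k-1})$. We use the conventions $\bvare_0:=\bZ_0$, $\bN_k:=0$ for $k\leq0$, and $\bZ_k:=0$ for $k<0$. With $\bY_k:=C^{-k}L\bZ_k\in\RR_+^q$, we get from \eqref{PLC}
\begin{equation}\label{ZY}
 \bZ_k=\sum_{j=0}^kA^{k-j}(\bN_j+\bvare_j),\qquad \bY_k=\sum_{j=0}^kC^{-j}L(\bN_j+\bvare_j).
\end{equation}

The matrix $I-PL$ vanishes on the kernel of $K$, so $I=PL+K'K$ for some matrix $K'$. Define
\[
 \bx_{n,k}:=\begin{bmatrix}n^{-1}L\bZ_{k-1}\\1\end{bmatrix},\qquad
 \bu_{n,k}:=\begin{bmatrix}\bx_{n,k}\\n^{-1/2}K\bZ_{k-1}\end{bmatrix},
\]
\[
 F_n:=\frac1n\sum_{k=1}^n\bu_{n,k}\bu_{n,k}^\top,\qquad D_n:=\frac1n\sum_{k=1}^n\bM_k\bu_{n,k}^\top .
\]
The vector $\bu_{n,k}$ is an invertible linear image of $(\bZ_{k-1},1)$. Hence the estimator is unique if $F_n$ is invertible, and the normal equations then read
\begin{equation}\label{normal}
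 \bigl[\,n(\hA_n-A)P,\ \ \hbmu_n-\bmu,\ \ n^{1/2}(\hA_n-A)K'\,\bigr]=D_nF_n^{-1}.
\end{equation}

Next let $(X_k)$ be an unstable INAR($p$) process. Then $\bZ_k:=(X_k,\dots,X_{k-p+1})^\top$ satisfies \eqref{GW} with $\bxi_{k,i,j}=\xi_{k,i,j}\be_1+\be_{i+1}$, where $\be_{p+1}:=0$, and with $\bvare_k=\vare_k\be_1$. The matrix $A$ is the companion matrix with first row $\alpha^\top$. The sum of squares is minimized row by row, so $(\halpha_n^\top,\hmu_n)$ is the first row of $(\hA_n,\hbmu_n)$.

If $|z|\leq1$ and $\sum_i\alpha_iz^i=1$, then $z^i=1$ whenever $\alpha_i>0$, that is, $z^d=1$. These roots are simple, since $\sum_ii\alpha_iz^i=\lambda\neq0$ at each of them. Hence the $d$th roots of unity are simple eigenvalues of $A$, and all other eigenvalues have modulus less than one. Take $q=d$ and
\[
 P_{i,l}:=\ind{i\equiv l},\qquad L_{l,i}:=\ind{i\equiv l}\,\frac d\lambda\sum_{j\geq i}\alpha_j,\qquad C\be_l:=\be_{l+1},
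\]
where indices of vectors in $\RR^d$ are read modulo $d$. Since $\alpha_j=0$ unless $j\equiv0$, the four identities in \eqref{PLC} follow by direct multiplication. Thus $PL$ is the spectral projection belonging to the roots of unity, which gives the last property in \eqref{PLC}. The matrix $K$ of \eqref{inverse} has the range of $P$ as its kernel. Moreover,
\begin{equation}\label{dictionary}
 \hpi_n=P^\top\halpha_n,\qquad L\be_1=\frac d\lambda\be_1,\qquad
 \Theta(Py)=v\,y_d\,\be_1\be_1^\top,\qquad \Psi_h\be_1=(c_{h-j})_{j=1}^{p-d}.
\end{equation}
The third formula uses that $v_i=0$ if $\alpha_i=0$. For the fourth, note that $A^{h-1}\be_1=(g_{h-j})_{j=1}^p$, where $\sum_lg_lz^l=(1-\sum_i\alpha_iz^i)^{-1}$ and $g_l:=0$ for $l<0$, and that $c_l=g_l-g_{l-d}$.

When $v=0$ and $\sigma^2<\infty$ we need other regressors. Put $M_k:=\vare_k-\mu$ for $k\in\NN$, $M_k:=0$ for $k\leq0$, and
\[
 \widetilde\bu_{n,k}:=\Bigl(n^{-1}X_{k-d},\ 1,\ \ n^{-1/2}(X_{k-i}-X_{k-d})_{i=1}^{d-1},\ \ (V_{k-j}-\mu)_{j=1}^{p-d}\Bigr)^\top,
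\]
\[
 \widetilde F_n:=\frac1n\sum_{k=1}^n\widetilde\bu_{n,k}\widetilde\bu_{n,k}^\top,\qquad
 \widetilde D_n:=n^{-1/2}\sum_{k=1}^nM_k\widetilde\bu_{n,k},\qquad
 \hnu_n:=\hmu_n-\mu\bone^\top\hbeta_n .
\]
By \eqref{canonical} and $\hvarrho_n=\bone^\top\hpi_n$, if $\widetilde F_n$ is invertible, then the estimator is unique and
\begin{equation}\label{normal_walk}
 \Bigl(n^{3/2}(\hvarrho_n-1),\ n^{1/2}(\hnu_n-\mu),\ \ n(\hpi_{n,i})_{i=1}^{d-1},\ \ -n^{1/2}\hbeta_n^\top\Bigr)^\top=\widetilde F_n^{-1}\widetilde D_n .
\end{equation}

\section{Proof of the main results}\label{sec_proof}

The limits of the coefficients in \eqref{normal} and \eqref{normal_walk} are given by the next two theorems.

\begin{Thm}\label{blocks}
Under \textup{(A)} we have $(F_n,D_n)\distr\bigl(\diag(\cA,\cB),\ [\,\cD,\ \cG\,]\bigr)$.
\end{Thm}

\begin{Thm}\label{blocks_walk}
Under the assumptions of Theorem \ref{walk} we have $(\widetilde F_n,\widetilde D_n)\distr(\widetilde F,\widetilde D)$, where
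\begin{gather*}
 \widetilde F:=\diag\Bigl(Q,\ \frac{\sigma^2}{d^2}\sum_r\int_0^1\Delta^{(r)}_t(\Delta^{(r)}_t)^\top\dd t,\ \sigma^2I\Bigr),\qquad
 Q:=\begin{bmatrix}\frac{\mu^2}{3d^2}&\frac\mu{2d}\\[1mm]\frac\mu{2d}&1\end{bmatrix},\\
 \widetilde D:=\Bigl(\frac{\sigma\mu}d\int_0^1t\,\dd\cW_t,\ \sigma\cW_1,\ \
 \frac{\sigma^2}d\sum_r\int_0^1(\Delta^{(r)}_t)^\top\dd\cW^{(r)}_t,\ \ -\sigma^2\zeta^\top\Bigr)^\top .
\end{gather*}
\end{Thm}

\noindent\textbf{Proof of Theorem \ref{multi}.}
We show that $\cA$ and $\cB$ are almost surely invertible. By \eqref{Yi}, on the event that $\cY_{\cdot,i}$ vanishes on $[0,1]$ its martingale part vanishes too, which contradicts $a_i>0$. So $\int_0^1\cY_{t,i}\,\dd t>0$ for all $i$, almost surely. Consequently $d^{-1}\sum_r\int_0^1\Theta^{(r)}_t\,\dd t$ dominates a positive multiple of $\Theta(P\bone)$, and $\cB$ is positive definite by (N2).

Along a suitable deterministic sequence of partitions of $[0,1]$, the sums of products of increments of $\bcY$ converge almost surely to $\diag(s_i^2\int_0^1\cY_{t,i}\,\dd t)$. Fix a path with this property and with positive integrals. A vector $(w,w_0)$ in the kernel of $\cA$ satisfies $w^\top\bcY_t+w_0=0$ on $[0,1]$. Taking $t=0$ gives $w_0=0$. Taking quadratic variation gives $w_i=0$ whenever $s_i>0$. If one index $i$ remains, then $w_ia_it=0$ on $[0,1]$, so $w=0$.

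By Theorem \ref{blocks} and the continuous mapping theorem, $F_n$ is invertible with probability tending to one, and \eqref{normal} converges in law to $[\cD\cA^{-1},\cG\cB^{-1}]$. It remains to use $\hA_n-A=(\hA_n-A)PL+(\hA_n-A)K'K$, whose first term is $\OP(n^{-1})$.
\proofend

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
We specialize Theorem \ref{multi} by means of \eqref{dictionary}. Put $\cX^{(r)}_t:=\cY_{t,1-r}$, so that $C^{r-1}\bcY_t=(\cX^{(r-i)}_t)_{i=1}^d$ and $\Theta^{(r-1)}_t=v\cX^{(r)}_t\be_1\be_1^\top$. The system \eqref{system} becomes
\[
 \bcM^{(r)}=\cM^{(r)}\be_1,\qquad \dd\cM^{(r)}_t=\bigl(v(\cX^{(r)}_t)^+/d\bigr)^{1/2}\dd\cW^{(r)}_t,\qquad
 \lambda\cX^{(r)}_t=d\,\cM^{(r)}_t+\mu t,
\]
where $\cW^{(r)}$ is the first coordinate of $\bcW^{(r,1-r)}$. This is \eqref{CIR}. Condition (N1) holds, as $a_i=\mu/\lambda$ and $s_i^2=dv/\lambda^2$. The matrix in (N2) is $v\Gamma$, and $\cB=v\cI\Gamma$. The first row of $\cD\cA^{-1}$ is the transpose of the limit in \eqref{lim_pi}.

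Only the $(1,1)$ entry of $\cG_h$ is nonzero, and its conditional variance is $v^2\cR_h$. Now $\cR_h$ has period $d$, and $c_l=0$ unless $l\equiv0$. Hence $\cG^\top\be_1$ is conditionally centered Gaussian, with covariances
\[
 v^2\sum_{h\geq1}\cR_hc_{h-i}c_{h-j}=v^2\cR_i\Gamma_{i,j}.
\]
Since $\Gamma_{i,j}=0$ unless $i\equiv j$, the matrices $\Gamma$ and $\diag(\cR_1,\dots,\cR_{p-d})$ commute. So $-\cB^{-1}\cG^\top\be_1$ has the same conditional law as $\zeta^*$. This proves the second convergence in \eqref{lim_beta}. The first follows from \eqref{inverse}, because $\hpi_n-\pi=\OP(n^{-1})$ and $K^\top$ is injective.

Finally, let $(x_1,\dots,x_d,y)$ be the limit in \eqref{lim_pi} and put $x:=\sum_ix_i$. Average the first $d$ of the linear equations defining it, and use $d^{-1}\sum_{h=1}^d\cR_h=\int_0^1\cX_t^2\,\dd t$. Together with the last equation, this gives
\[
 x\int_0^1\cX_t^2\,\dd t+y\cI=\int_0^1\cX_t\,\dd\cM_t,\qquad x\cI+y=\cM_1 .
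\]
As $\cX$ is almost surely not constant on $[0,1]$, we can solve these equations and obtain \eqref{lim_rho}.
\proofend

\medskip
\noindent\textbf{Proof of Theorem \ref{walk}.}
The process $\Delta^{(0)}$ is a Wiener process with invertible covariance matrix. By the quadratic variation argument above, $\widetilde F$ is almost surely invertible. Hence \eqref{normal_walk} converges in law to $\widetilde F^{-1}\widetilde D$. The assertions follow from
\[
 Q^{-1}=\begin{bmatrix}12d^2/\mu^2&-6d/\mu\\-6d/\mu&4\end{bmatrix},
\]
from $\hmu_n=\hnu_n+\mu\bone^\top\hbeta_n$, and from \eqref{inverse}.
\proofend

\medskip
\noindent\textbf{Proof of Theorem \ref{necessity}.}
Every minimizer satisfies the normal equation of the intercept,
\[
 \sum_{k=1}^n(\vare_k-\mu)=(\hvarrho_n-1)\sum_{k=1}^nX_{k-1}
 +\sum_{i=1}^p(\halpha_{n,i}-\alpha_i)\sum_{k=1}^n(X_{k-i}-X_{k-1})+n(\hmu_n-\mu).
\]
Almost surely $X_k=\OO(k)$, by the strong law. So $\sum_kX_{k-1}=\OP(n^2)$, and the telescoping sums $\sum_k(X_{k-i}-X_{k-1})$ are $\OP(n)$. The hypothesis thus makes $n^{-1/2}\sum_{k=1}^n(\vare_k-\mu)$ tight. If $\phi$ is the characteristic function of $\vare_1$, there is then a $t>0$ with $|\phi(tn^{-1/2})|^{2n}\geq1/2$ for all $n$. Hence
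\[
 n\EE\bigl(1-\cos(tn^{-1/2}(\vare_1-\vare_2))\bigr)=n\bigl(1-|\phi(tn^{-1/2})|^2\bigr)\leq\log2 .
\]
Fatou's lemma gives $\EE((\vare_1-\vare_2)^2)<\infty$, and so $\EE(\vare_1^2)<\infty$.
\proofend

\section{Proof of Theorem \ref{blocks}}\label{sec_blocks}

Consider the step processes
\[
 \bcY^{(n)}_t:=\frac1n\bY_\nt,\qquad
 \bcM^{(n,r)}_t:=\frac1n\sum_{k\leq nt,\ k\equiv r}\bN_k,\qquad
 \cU^{(n,h)}_t:=n^{-3/2}\sum_{k\leq nt}\bN_{k-h}\otimes\bN_k .
\]
Let $\widetilde\bcW^{(h)}$, $h\in\NN$, be independent $p^2$-dimensional standard Wiener processes, independent of those in \eqref{system}, and put
\begin{equation}\label{Uh}
 \cU^{(h)}_t:=\int_0^t\Xi_h(\bcY_s^+)^{1/2}\,\dd\widetilde\bcW^{(h)}_s,\qquad
 \Xi_h(y):=\frac1d\sum_r\Theta(PC^{r-h}y)\otimes\Theta(PC^ry).
\end{equation}
We may take $\cU^{(h)}_1$ to be the vector of the stacked columns of $\cG_h$. The following theorem is proved in Section \ref{sec_fclt}.

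\begin{Thm}\label{fclt}
Under \textup{(A)}, for each $H\in\NN$, in the Skorokhod topology,
\[
 \bigl(\bcY^{(n)},(\bcM^{(n,r)})_r,(\cU^{(n,h)})_{h\leq H}\bigr)\distr\bigl(\bcY,(\bcM^{(r)})_r,(\cU^{(h)})_{h\leq H}\bigr).
\]
\end{Thm}

We deduce Theorem \ref{blocks} in four steps, using Section \ref{sec_UI} with $T=1$. Sums over $k$ run from $1$ to $n$.

\emph{The unstable component.}
We have $\bx_{n,k}=\bigl[\begin{smallmatrix}n^{-1}C^{k-1}\bY_{k-1}\\1\end{smallmatrix}\bigr]$, and this array is slow by Lemma \ref{paths}. By \eqref{avg_eps},
\[
 \frac1n\sum_k\bM_k\bx_{n,k}^\top=\frac1n\sum_k\bN_k\bx_{n,k}^\top+\oP(1)
 =\sum_r\int_0^1\dd\bcM^{(n,r)}_t\begin{bmatrix}C^{r-1}\bcY^{(n)}_{t-}\\1\end{bmatrix}^\top+\oP(1).
\]
By \eqref{moments}, $\sup_n\EE\|\bcM^{(n,r)}_t\|^2<\infty$ for every $t$. Thus Theorems \ref{fclt} and \ref{KP}, together with \eqref{Riemann}, give
\begin{equation}\label{unstable}
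 \frac1n\sum_k\bx_{n,k}\bx_{n,k}^\top\distr\cA,\qquad
 \frac1n\sum_k\bM_k\bx_{n,k}^\top\distr\cD,
\end{equation}
\begin{equation}\label{Thetabar}
 \overline\Theta_n:=\frac1{n^2}\sum_k\Theta(\bZ_{k-1})\distr\frac1d\sum_r\int_0^1\Theta^{(r)}_t\,\dd t .
\end{equation}
These convergences hold jointly with that in Theorem \ref{fclt}.

\emph{Removing the immigration from the stable component.}
By \eqref{ZY},
\[
 K\bZ_{k-1}=\bS_k+\bE_k,\qquad \bS_k:=\sum_{h=1}^k\Psi_h\bN_{k-h},\qquad \bE_k:=\sum_{h=1}^k\Psi_h\bvare_{k-h}.
\]
Both terms are $\cF_{k-1}$-measurable. Orthogonality and \eqref{moments} give $\EE\|\bS_k\|^2=\OO(k)$. The sequence $(\bE_k)$ is uniformly integrable, because $(\bvare_k)$ is and $\sum_h\|\Psi_h\|<\infty$. Hence $\sum_k\|\bE_k\|=\OP(n)$ and, by \eqref{maxUI}, $\max_k\|\bE_k\|=\oP(n)$. It follows that $\sum_k\|\bE_k\|^2=\oP(n^2)$, while $\sum_k\|\bS_k\|^2=\OP(n^2)$. By the Cauchy--Schwarz inequality, replacing $K\bZ_{k-1}$ by $\bS_k$ changes $F_n$ by $\oP(1)$.

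The remaining block of $D_n$ is
\begin{equation}\label{score}
 n^{-3/2}\sum_k\bN_k\bS_k^\top+\frac1n\sum_k(n^{-1/2}\bN_k)\bE_k^\top
 +\frac1n\sum_k(\bvare_k-\bmu)(n^{-1/2}K\bZ_{k-1})^\top .
\end{equation}
In the second sum we localize, that is, we replace $n^{-1/2}\bN_k$ by the vector $\eta_{n,k}$ of \eqref{eta}. The summands are then uniformly integrable martingale differences, by Lemmas \ref{product} and \ref{noise}. The same is true in the third sum: $\bvare_k-\bmu$ is integrable and independent of $\cF_{k-1}$, and the array $n^{-1/2}(\bS_k+\bE_k)$, $k\leq n$, is uniformly integrable. By Lemma \ref{average}, the last two terms of \eqref{score} are $\oP(1)$.

\emph{The remaining blocks of $F_n$.}
We expand
\begin{align*}
 n^{-3/2}\sum_k\bS_k\bx_{n,k}^\top&=\sum_{h\geq1}\Psi_h\Bigl(n^{-3/2}\sum_k\bN_{k-h}\bx_{n,k}^\top\Bigr),\\
 n^{-2}\sum_k\bS_k\bS_k^\top&=\sum_{g,h\geq1}\Psi_g\Bigl(n^{-2}\sum_k\bN_{k-g}\bN_{k-h}^\top\Bigr)\Psi_h^\top .
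\end{align*}
Uniformly in $g$ and $h$, the norms of the brackets are at most $\max_k\|\bx_{n,k}\|\,n^{-3/2}\sum_k\|\bN_k\|$ and $n^{-2}\sum_k\|\bN_k\|^2$, respectively. Both bounds are $\OP(1)$, so we may pass to the limit term by term. The first bracket is $\oP(1)$ by \eqref{avg_N}. The second is $\ind{g=h}\overline\Theta_n+\oP(1)$ by \eqref{avg_NN}. Thus
\[
 F_n=\diag\Bigl(\frac1n\sum_k\bx_{n,k}\bx_{n,k}^\top,\ \sum_{h\geq1}\Psi_h\overline\Theta_n\Psi_h^\top\Bigr)+\oP(1).
\]

\emph{The main term of \eqref{score}.}
It equals $\sum_{h\geq1}G_{n,h}\Psi_h^\top$, where $G_{n,h}:=n^{-3/2}\sum_k\bN_k\bN_{k-h}^\top$. The stacked columns of $G_{n,h}$ form $\cU^{(n,h)}_1$. So for fixed $H$ the sum over $h\leq H$ converges in law to $\sum_{h\leq H}\cG_h\Psi_h^\top$, jointly with \eqref{unstable} and \eqref{Thetabar}. After localization, $G_{n,h}$ becomes $n^{-1/2}\sum_k\eta_{n,k}\eta_{n,k-h}^\top$. By orthogonality and Lemma \ref{noise}, its second moment is bounded uniformly in $n$ and $h$. Therefore
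\[
 \lim_{H\to\infty}\limsup_{n\to\infty}\PP\Bigl(\Bigl\|\sum_{h>H}G_{n,h}\Psi_h^\top\Bigr\|>\delta\Bigr)=0\qquad\text{for all }\delta>0 .
\]
Since $\sum_{h\leq H}\cG_h\Psi_h^\top\to\cG$ almost surely as $H\to\infty$, the approximation theorem for weak convergence \cite[Theorem 3.2]{Bil} completes the proof.
\proofend

\section{Proof of Theorem \ref{fclt}}\label{sec_fclt}

We first examine \eqref{system}. Fix $r$ and $i$, and put $z:=PC^{r-1}\be_i\in\RR_+^p$. For $j\neq i$, \eqref{PLC} gives
\[
 \sum_{l=1}^pz_l\EE\bigl(\be_j^\top C^{-r}L\bxi_{1,l,1}\bigr)=\be_j^\top C^{-r}LAPC^{r-1}\be_i=0 .
\]
The random variables on the left are non-negative, so those with $z_l>0$ vanish almost surely. Hence all rows of $C^{-r}L\,\Theta(z)^{1/2}$ except the $i$th are zero.

Consequently, for any solution and any initial value, $\cY_{\cdot,i}$ satisfies \eqref{Yi}, where $s_iB_{\cdot,i}$ is a fixed linear combination of the coordinates of the processes $\bcW^{(r,i)}$ with this $i$. Equation \eqref{Yi} has a pathwise unique strong solution, which is non-negative if it starts at $0$; see \cite[Chapter IX, Theorems 3.5 and 3.7]{RevYor}. The processes $\bcM^{(r)}$ and $\cU^{(h)}$ are then determined as stochastic integrals. Conversely, solving \eqref{Yi} and forming these integrals produces a solution.

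So \eqref{system} and \eqref{Uh}, for $h\leq H$, form an equation $\dd\cU_t=\gamma(t,\cU_t)\,\dd\bcW_t$ for $\cU=((\bcM^{(r)})_r,(\cU^{(h)})_{h\leq H})$, with continuous $\gamma$ and with uniqueness in law for every initial value. The matrix $\gamma\gamma^\top$ is block diagonal, with blocks
\begin{equation}\label{gammagamma}
 d^{-1}\Theta(PC^{r-1}y^+)\quad\text{and}\quad\Xi_h(y^+),\qquad\text{where}\quad y:=\sum_rC^{-r}L(x^{(r)}+t\bmu/d)
\end{equation}
and $x^{(r)}$ is the state variable corresponding to $\bcM^{(r)}$.

Under (A), the vector $\bN_{k-h}\otimes\bN_k$ need not be square integrable. We therefore apply Theorem \ref{IP} to the martingale differences $\bU_{n,k}$ with blocks
\[
 n^{-1}\ind{k\equiv r}\bN_k\qquad\text{and}\qquad n^{-3/2}\chi_{n,k}\,\bN_{k-h}\otimes\bN_k,\quad h\leq H,
\]
where $\chi_{n,k}:=\ind{\|\bZ_{k-1}\|\leq n^2}$. They are square integrable by \eqref{moments}. Fix $T\in\NN$. By \eqref{maxZ}, with probability tending to one $\chi_{n,k}=1$ for all $k\leq nT$, so this factor can be ignored from now on.

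By \eqref{ZY} and the strong law for $(\bvare_k)$ along each residue class,
\begin{equation}\label{YM}
 \sup_{t\leq T}\Bigl\|\bcY^{(n)}_t-\sum_rC^{-r}L\bigl(\bcM^{(n,r)}_t+t\bmu/d\bigr)\Bigr\|\stoch0 .
\end{equation}
The process $\bcY^{(n)}$ is non-negative and bounded in probability on $[0,T]$. In condition (i) of Theorem \ref{IP} we may therefore replace $y^+$ in \eqref{gammagamma} by $\bcY^{(n)}_s$.

The nonzero blocks of $\sum_{k\leq nt}\EE(\bU_{n,k}\bU_{n,k}^\top\,|\,\cF_{k-1})$ are, up to transposition,
\begin{gather*}
 \frac1n\sum_{k\leq nt}\ind{k\equiv r}\Theta(\bZ_{k-1}/n),\qquad
 n^{-3/2}\sum_{k\leq nt}\ind{k\equiv r}\,\bN_{k-h}\otimes\Theta(\bZ_{k-1}/n),\\
 n^{-2}\sum_{k\leq nt}(\bN_{k-g}\bN_{k-h}^\top)\otimes\Theta(\bZ_{k-1}/n).
\end{gather*}
The following estimates are uniform in $t\leq T$. By \eqref{ZPY} and \eqref{Riemann}, the first block is $d^{-1}\int_0^t\Theta(PC^{r-1}\bcY^{(n)}_s)\,\dd s+\oP(1)$. The arrays $\Theta(\bZ_{k-1}/n)$ and $\ind{k\equiv r}\Theta(\bZ_{k-1}/n)$ are slow, so the second block is $\oP(1)$ by \eqref{avg_N}. By \eqref{avg_NN}, and then by \eqref{ZPY} and \eqref{Riemann}, the third block is
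\[
 \frac{\ind{g=h}}n\sum_{k\leq nt}\Theta(\bZ_{k-h-1}/n)\otimes\Theta(\bZ_{k-1}/n)+\oP(1)
 =\ind{g=h}\int_0^t\Xi_h(\bcY^{(n)}_s)\,\dd s+\oP(1).
\]
This verifies condition (i).

For condition (ii), fix $R>0$ in \eqref{eta} and put
\[
 \kappa_{n,k}:=\|\eta_{n,k}\|^2\Bigl(1+\sum_{h=1}^H\|\eta_{n,k-h}\|^2\Bigr).
\]
This array is uniformly integrable by Lemmas \ref{product} and \ref{noise}. On the $\cF_{k-1}$-measurable event $\{\max_{j<k}\|\bZ_j\|\leq Rn\}$ we have $\|\bU_{n,k}\|^2\leq\kappa_{n,k}/n$. Hence on $\{\max_{j\leq nT}\|\bZ_j\|\leq Rn\}$ the sum in (ii) is at most
\[
 \frac1n\sum_{k\leq nT}\EE\bigl(\kappa_{n,k}\ind{\kappa_{n,k}>n\delta^2}\,\big|\,\cF_{k-1}\bigr),
\]
whose expectation tends to $0$. Letting $R\to\infty$ and using \eqref{maxZ}, we obtain (ii). Theorem \ref{IP} and \eqref{YM} now give the assertion.
\proofend

\section{Proof of Theorem \ref{blocks_walk}}\label{sec_walk}

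Here $V_k-\mu=M_k$ for $k\in\NN$. Replacing $V_{k-j}-\mu$ by $M_{k-j}$ affects at most $p$ summands in $\widetilde F_n$ and $\widetilde D_n$, and changes both by $\oP(1)$. Put
\[
 \cW^{(n,r)}_t:=n^{-1/2}\sum_{k\leq nt,\ k\equiv r}M_k,\qquad
 \widetilde\cW^{(n,j)}_t:=n^{-1/2}\sum_{k\leq nt}M_kM_{k-j},\quad 1\leq j\leq p-d .
\]
By Lemma \ref{average}, locally uniformly in $t$,
\begin{equation}\label{LLN_walk}
 \frac1n\sum_{k\leq nt}\ind{k\equiv r}M_{k-j}\stoch0,\qquad
 \frac1n\sum_{k\leq nt}M_{k-i}M_{k-j}\stoch\ind{i=j}\sigma^2t .
\end{equation}
By independence, the variables $M_k^2(1+\sum_jM_{k-j}^2)$ are integrable. They have only finitely many different laws, so the Lindeberg condition holds. Theorem \ref{IP} with constant $\gamma$ gives
\begin{equation}\label{Donsker}
 \bigl((\cW^{(n,r)})_r,(\widetilde\cW^{(n,j)})_j\bigr)\distr\bigl((\sigma d^{-1/2}\cW^{(r)})_r,(\sigma^2\widetilde\cW^{(j)})_j\bigr),
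\end{equation}
where all the Wiener processes on the right are standard and independent. Set $\zeta_j:=-\widetilde\cW^{(j)}_1$.

For $1\leq i\leq d$ we have
\[
 X_{k-i}=\frac{\mu(k-1)}d+n^{1/2}\cW^{(n,k-i)}_{(k-1)/n}+\OO(1),
\]
with a non-random bounded remainder. So the first $d+1$ coordinates of $\widetilde\bu_{n,k}$ equal
\begin{equation}\label{approx_walk}
 \Bigl(\frac{\mu t}d,\ 1,\ \bigl(\cW^{(n,k-i)}_t-\cW^{(n,k)}_t\bigr)_{i=1}^{d-1}\Bigr)\Big|_{t=(k-1)/n},
\end{equation}
up to an $\cF_{k-1}$-measurable error. Uniformly in $k\leq n$, this error is $\oP(1)$ and has second moment $\OO(n^{-1})$. It is therefore negligible in $\widetilde F_n$ and, by orthogonality, in $\widetilde D_n$.

Since $\max_{k\leq n}|M_k|=\oP(n^{1/2})$, the array \eqref{approx_walk} is slow. By Lemma \ref{average}, the averages of its products with $M_{k-j}$ tend to $0$ in probability. The last diagonal block of $\widetilde F_n$ is given by \eqref{LLN_walk}. Grouping $d$ consecutive terms and using \eqref{Donsker}, we see that the upper left $(d+1)\times(d+1)$ block converges in law to
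\[
 \frac1d\sum_r\int_0^1f^{(r)}_t(f^{(r)}_t)^\top\dd t,\qquad
 f^{(r)}_t:=\bigl(\mu t/d,\ 1,\ \sigma d^{-1/2}(\Delta^{(r)}_t)^\top\bigr)^\top .
\]
Because $\sum_r\Delta^{(r)}=0$, this matrix is block diagonal, with the blocks stated in the theorem. By Theorem \ref{KP}, the first $d+1$ coordinates of $\widetilde D_n$ converge, jointly with the above, to $\sigma d^{-1/2}\sum_r\int_0^1f^{(r)}_t\,\dd\cW^{(r)}_t$. The remaining coordinates are $\widetilde\cW^{(n,j)}_1+\oP(1)$, and they converge to $-\sigma^2\zeta_j$.
\proofend

\section{Estimates based on uniform integrability}\label{sec_UI}

Fix $T\in\NN$. Arrays are indexed by $n\in\NN$ and $1\leq k\leq nT$, and arrays of vectors or matrices are treated entrywise. If $(e_{n,k})$ is uniformly integrable and $\tau(x):=\sup_{n,k}\EE(|e_{n,k}|\ind{|e_{n,k}|>x})$, then $\EE\max_k|e_{n,k}|\leq x+nT\tau(x)$ for every $x$. Hence
\begin{equation}\label{maxUI}
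 \max_k|e_{n,k}|=\oP(n).
\end{equation}
We call an array $(w_{n,k})$ \emph{slow} if $\max_k|w_{n,k}|=\OP(1)$ and $\max_k|w_{n,k+d}-w_{n,k}|=\oP(1)$. No adaptedness is required. The first lemma is a variant of Hansen \cite[Theorem 3.3]{Han}.

\begin{Lem}\label{average}
Let $(w_{n,k})$ be slow. Let $(e_{n,k})$ be uniformly integrable and, for each $n$, a martingale difference sequence for some filtration. Then
\[
 \max_{l\leq nT}\Bigl|\frac1n\sum_{k=1}^lw_{n,k}e_{n,k}\Bigr|\stoch0 .
\]
\end{Lem}

\noindent\textbf{Proof.}
Treating the residue classes separately, we may assume $d=1$. Let $W_n:=\max_k|w_{n,k}|$ and $\omega_n:=\max_k|w_{n,k+1}-w_{n,k}|$. Cut the index set into consecutive blocks $J$ of length $b$, and in each complete block compare $w_{n,k}$ with its first value. The maximum in question is at most
\[
 \frac{W_n}n\sum_J\Bigl|\sum_{k\in J}e_{n,k}\Bigr|+\frac{b\,\omega_n}n\sum_k|e_{n,k}|+\frac{b\,W_n}n\max_k|e_{n,k}|,
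\]
where the last term accounts for an incomplete block. For fixed $b$ the last two terms are $\oP(1)$. Split $e_{n,k}$ at the level $x$ and center both parts conditionally. The bounded parts are orthogonal, so
\[
 \EE\Bigl(\frac1n\sum_J\Bigl|\sum_{k\in J}e_{n,k}\Bigr|\Bigr)\leq T\bigl(xb^{-1/2}+2\tau(x)\bigr).
\]
This is arbitrarily small if first $x$ and then $b$ is chosen large.
\proofend

\medskip
We call $(u_{n,k})$ \emph{conditionally uniformly integrable} if there is a bounded non-random function $\tau$ with $\tau(x)\to0$ as $x\to\infty$ such that $\EE(|u_{n,k}|\ind{|u_{n,k}|>x}\,|\,\cF_{k-1})\leq\tau(x)$ for all $x\geq0$ and all $n,k$.

\begin{Lem}\label{product}
Let $(u_{n,k})$ be conditionally uniformly integrable. Let $(e_{n,k})$ be uniformly integrable, with $e_{n,k}$ measurable with respect to $\cF_{k-1}$. Then $(u_{n,k}e_{n,k})$ is uniformly integrable.
\end{Lem}

\noindent\textbf{Proof.}
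Omitting indices, $\EE(|ue|\ind{|ue|>x^2})\leq\tau(x)\EE|e|+\tau(0)\EE(|e|\ind{|e|>x})$.
\proofend

\medskip
In the rest of this section we assume (A). For $R>0$ put
\begin{equation}\label{eta}
 \eta_{n,k}:=n^{-1/2}\bN_k\ind{\|\bZ_{k-1}\|\leq Rn}.
\end{equation}
These are martingale differences.

\begin{Lem}\label{noise}
For each $R$, the arrays $(\|\eta_{n,k}\|^2)$ and $(\|\eta_{n,k}\|)$ are conditionally uniformly integrable.
\end{Lem}

\noindent\textbf{Proof.}
Let $S_{i,l}$ be a sum of $l$ independent copies of $\bxi_{1,i,1}-\EE(\bxi_{1,i,1})$, independently for different $i$. By the central limit theorem, $\|S_{i,l}\|^2/l$ converges in law as $l\to\infty$. Its mean is constant and equals the mean of the limit, so this sequence is uniformly integrable. Given $\cF_{k-1}$ and $\bZ_{k-1}=z$ with $\|z\|\leq Rn$, the variable $\|\eta_{n,k}\|^2$ is distributed as
\[
 \frac1n\Bigl\|\sum_iS_{i,z_i}\Bigr\|^2\leq pR\sum_{i:\,z_i>0}\frac{\|S_{i,z_i}\|^2}{z_i}.
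\]
The right-hand sides form a uniformly integrable family indexed by $z$. This proves the first assertion, which implies the second.
\proofend

\begin{Lem}\label{paths}
For fixed $h\in\NN$, with maxima taken over $1\leq k\leq nT$,
\begin{gather}
 \EE\|\bZ_k\|=\OO(k),\qquad\EE\|\bN_k\|^2=\OO(k),\label{moments}\\
 \max_k\|\bZ_k\|+\max_k\|\bY_k\|=\OP(n),\label{maxZ}\\
 \max_k\|\bY_k-\bY_{k-1}\|+\max_k\|\bZ_{k-h}-PC^{k-h}\bY_{k-1}\|=\oP(n).\label{ZPY}
\end{gather}
If $f_k$ are continuous functions depending only on the residue class of $k$, then the arrays $f_k(\bY_{k-1}/n)$ and $f_k(\bZ_{k-1}/n)$ (on $\RR^q$ and $\RR^p$, respectively) are slow, and
\begin{equation}\label{Riemann}
 \sup_{t\leq T}\Bigl|\frac1n\sum_{k\leq nt}f_k(\bY_{k-1}/n)-\frac1d\sum_r\int_0^tf_r(\bY_{\lfloor ns\rfloor}/n)\,\dd s\Bigr|\stoch0 .
\end{equation}
\end{Lem}

\noindent\textbf{Proof.}
The powers of $A$ are bounded, so \eqref{ZY} gives $\EE(\bZ_k)=\OO(k)$. Since $\bZ_k\geq0$ and $\EE\|\bN_k\|^2=\tr\Theta(\EE\bZ_{k-1})$, \eqref{moments} follows. Applying Doob's inequality to the martingale $\sum_{j\leq k}C^{-j}L\bN_j$, we get $\max_k\|\bY_k\|=\OP(n)$. Put $m_n:=\max_{0\leq k\leq nT}(\|\bN_k\|+\|\bvare_k\|)$. By \eqref{PLC} and \eqref{ZY},
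\[
 \|\bZ_k-PC^k\bY_k\|=\|(I-PL)\bZ_k\|\leq\frac{c\,m_n}{1-\theta},\qquad\|\bY_k-\bY_{k-1}\|\leq\|L\|m_n .
\]
Now $\max_k\|\bN_k\|^2\leq\sum_k\|\bN_k\|^2=\OP(n^2)$, and $\max_k\|\bvare_k\|=\oP(n)$ by \eqref{maxUI}. Thus $m_n=\OP(n)$, which proves \eqref{maxZ}.

By \eqref{maxZ}, we have
\begin{equation}\label{localization}
 \lim_{R\to\infty}\liminf_{n\to\infty}\PP\bigl(\|\bZ_{k-1}\|\leq Rn\text{ for all }k\leq nT\bigr)=1,
\end{equation}
and on this event $\eta_{n,k}=n^{-1/2}\bN_k$ for all $k\leq nT$. Lemma \ref{noise} and \eqref{maxUI} give $\max_k\|\eta_{n,k}\|^2=\oP(n)$ for each $R$. Hence $m_n=\oP(n)$, and \eqref{ZPY} follows. The remaining assertions follow from \eqref{maxZ}, \eqref{ZPY} and uniform continuity on compact sets; for \eqref{Riemann}, group $d$ consecutive terms.
\proofend

\medskip
By \eqref{localization}, to show that an expression is small in probability it suffices to do so for each fixed $R$, with $\eta_{n,k}$ in place of $n^{-1/2}\bN_k$. This is what we mean by localization.

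\begin{Cor}
If $(w_{n,k})$ is slow and $g,h\in\NN$, then, uniformly in $l\leq nT$,
\begin{gather}
 n^{-1}\sum_{k=1}^lw_{n,k}(\bvare_k-\bmu)\stoch0,\label{avg_eps}\\
 n^{-3/2}\sum_{k=1}^lw_{n,k}\bN_{k-h}\stoch0,\label{avg_N}\\
 n^{-2}\sum_{k=1}^lw_{n,k}\bigl(\bN_{k-g}\bN_{k-h}^\top-\ind{g=h}\Theta(\bZ_{k-h-1})\bigr)\stoch0 .\label{avg_NN}
\end{gather}
\end{Cor}

\noindent\textbf{Proof.}
Localize, and apply Lemma \ref{average} to the arrays
\[
 \bvare_k-\bmu,\qquad\eta_{n,k-h},\qquad
 \eta_{n,k-g}\eta_{n,k-h}^\top-\ind{g=h}\ind{\|\bZ_{k-h-1}\|\leq Rn}\Theta(\bZ_{k-h-1}/n).
\]
They are martingale differences for $(\cF_k)$, $(\cF_{k-h})$ and $(\cF_{k-\min(g,h)})$, respectively, where $\cF_j:=\cF_0$ for $j<0$. The first is uniformly integrable because it is identically distributed, and the other two by Lemma \ref{noise}.
\proofend

\appendix
\bigskip
\noindent{\bf\Large Appendices}

\section{Non-negative matrices with bounded powers}

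The following lemma is essentially classical. The factorization of non-negative projections in its proof goes back to Flor \cite{Flo}.

\begin{Lem}\label{matrix}
If $A$ is a non-negative square matrix with spectral radius $1$ and bounded powers, then \eqref{PLC} holds for some non-negative matrices $P$, $L$, a permutation matrix $C$ and some $d\in\NN$.
\end{Lem}

\noindent\textbf{Proof.}
Apply the Perron--Frobenius theorem to the irreducible diagonal blocks of $A$. It shows that the eigenvalues of modulus one are $d$th roots of unity for some $d$. They are semisimple, since the powers are bounded. Hence $A^{dk}$ converges to a non-negative projection $\Pi\neq0$ that commutes with $A$. Moreover, $A^d\Pi=\Pi$, and $A(I-\Pi)$ has spectral radius less than one.

Choose a minimal set $u_1,\dots,u_q$ of columns of $\Pi$ such that every column of $\Pi$ is a non-negative combination of them, and let $P:=[u_1,\dots,u_q]$. Then $\Pi=PL$ with $L\geq0$, and $\Pi P=P$ gives
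\[
 \bigl(1-(LP)_{i,i}\bigr)u_i=\sum_{j\neq i}(LP)_{j,i}\,u_j .
\]
Minimality excludes $(LP)_{i,i}<1$. As the $u_j$ are non-negative and nonzero, both sides must vanish, so $LP=I$.

The matrix $C:=LAP\geq0$ satisfies $AP=PC$, $LA=CL$ and $C^d=I$. Its inverse $C^{d-1}$ is non-negative too, so $C$ has exactly one positive entry in each row and column. Since $C^d=I$, the product of these entries along each cycle is $1$. Rescaling the columns of $P$, and the rows of $L$ inversely, therefore turns $C$ into a permutation matrix.
\proofend

\section{Convergence of step processes and stochastic integrals}

The first theorem is due to Isp\'any and Pap \cite{IspPap}; we use the form recorded in the last appendix of the arXiv version of \cite{BIP14}.

\begin{Thm}\label{IP}
Let $\gamma:\RR_+\times\RR^m\to\RR^{m\times m'}$ be continuous. Suppose that $\dd\cU_t=\gamma(t,\cU_t)\,\dd\bcW_t$, with $\bcW$ a standard Wiener process, has uniqueness in law for every initial value, and let $\cU$ be a solution with $\cU_0=0$. For each $n$, let $(\bU_{n,k})_{k\in\NN}$ be square integrable martingale differences for $(\cF_k)$, and put $\cU^{(n)}_t:=\sum_{k\leq nt}\bU_{n,k}$. Assume that for all $T,\delta>0$,
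\begin{itemize}
\item[\textup{(i)}] $\sup_{t\leq T}\bigl\|\sum_{k\leq nt}\EE(\bU_{n,k}\bU_{n,k}^\top\,|\,\cF_{k-1})-\int_0^t(\gamma\gamma^\top)(s,\cU^{(n)}_s)\,\dd s\bigr\|\stoch0$,
\item[\textup{(ii)}] $\sum_{k\leq nT}\EE\bigl(\|\bU_{n,k}\|^2\ind{\|\bU_{n,k}\|>\delta}\,\big|\,\cF_{k-1}\bigr)\stoch0$.
\end{itemize}
Then $\cU^{(n)}\distr\cU$ in the Skorokhod topology.
\end{Thm}

The second is a special case of Kurtz and Protter \cite[Theorem 2.2]{KurPro}.

\begin{Thm}\label{KP}
For each $n$, let $H^{(n)}$ be an adapted c\`adl\`ag vector process and $M^{(n)}$ a c\`adl\`ag vector martingale for the same filtration, with $\sup_n\EE\|M^{(n)}_t\|^2<\infty$ for every $t$. If $(H^{(n)},M^{(n)})\distr(H,M)$ in the Skorokhod topology, then
\[
 \Bigl(H^{(n)},M^{(n)},\int_0^\cdot\dd M^{(n)}_s\,(H^{(n)}_{s-})^\top\Bigr)\distr\Bigl(H,M,\int_0^\cdot\dd M_s\,H_{s-}^\top\Bigr).
\]
\end{Thm}

Joint convergence with further adapted processes is obtained by including them in $H^{(n)}$.

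\end{document}
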